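\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\De}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of exponential decay for the pinned membrane model]
{A short proof of exponential decay of covariances for the supercritical pinned membrane model}
\author{Claude}
\date{Autonomous unpublished manuscript}

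\begin{document}

\begin{abstract}
Bolthausen, Cipriani and Kurt showed that in dimensions $d\ge5$ a $\delta$-pinning of any
strength $\eps>0$ makes the covariances of the membrane model decay exponentially. We give a
short, self-contained proof of their theorem, with explicit constants. It combines an exact
formula for the effect of pinning one more site with a Caccioppoli inequality on concentric
balls, and needs no information on the geometry of the pinned set. The same formula also yields
Schweiger's decay rate $\eps^{1/4}$ for weak pinning, with a prefactor independent of $\eps$.
\end{abstract}

\maketitle

\section{Introduction}

An effective interface model describes a random surface by its heights
$\varphi=\{\varphi_x\}_{x\in\Z^d}$, distributed with the formal weight
$\exp[-H(\varphi)]\prod_x\De\varphi_x$. For the Gaussian free field, $H$ is the sum of the
squared differences of neighboring heights. Such a field is massless: its covariances decay
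only polynomially, in the dimensions where it exists on the whole lattice. A weak attraction to
height zero changes this. If each factor $\De\varphi_x$ is replaced by
$\De\varphi_x+\eps\delta_0(\De\varphi_x)$, which is called $\delta$-pinning, then the
covariances decay exponentially for every $\eps>0$. We refer to \citet{IV}, \citet{BV} and the
survey by \citet{Velenik}. These results are proved by writing covariances in terms of a random
walk that is killed at the pinned sites.

This note is about the membrane model, whose Hamiltonian
\[
H(\varphi):=\frac12\sum_{x\in\Z^d}(\Delta\varphi_x)^2
\]
penalizes curvature instead of slope. In dimensions $d\ge5$ the field without pinning exists on
$\Z^d$, and its covariances decay like $\|x-y\|^{4-d}$ \citep{Sakagawa}. With pinning, the
covariance is an average of Green's functions of the Bilaplacian with zero boundary conditions
on a random set. There is no maximum principle for this problem, and the killed walk has no
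useful counterpart.

\citet{BCK16} proved stretched exponential decay under $\delta$-pinning for $d\ge4$, and
\citet{BCK17} proved exponential decay for $d\ge5$. \citet{Schweiger} extended the latter to
$d=4$ and obtained decay rates that are expected to be optimal as $\eps\downarrow0$. Both proofs
of exponential decay first fix the pinned set and then apply the hole-filling method of
\citet{Widman}; Bolthausen, Cipriani and Kurt attribute this use of the method to Maz'ya. Since
the pinned set has arbitrarily large gaps, the annuli and cutoff functions have to be adapted to
it. The first proof does this with randomly weighted Sobolev norms, a random metric, Bernoulli
domination and a percolation estimate. The second uses a multipolar Hardy--Rellich inequality
and a multiscale construction of cutoff functions.

We keep the hole-filling iteration, but average over the pinned set before we iterate. After
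averaging, the Green's function satisfies an inequality of Poincar\'e type at every single site
(Lemma~\ref{lem:site}). The gaps then play no role, and the cutoff functions can be indicators
of deterministic balls.

The closest precedent we know for this order of steps is due to \citet[Section~2.2]{DGM}. They
treat $-\Delta+\lambda V$ on $\R^d$, $d\ge3$, with a bounded i.i.d.\ potential $V\ge0$, by
averaging an energy inequality and resampling the potential at one site. Their resampling step
uses independence, the maximum principle and Harnack's inequality. None of these is available
here, and an exact identity for the Bilaplacian of the Green's function at a pinned site takes
their place. Rank-one formulas of this kind are classical, and averaging them over the disorder
at one site is also the basis of the localization proof of \citet{AM}.

\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:model} introduces the model and
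states the results. Section~\ref{sec:general} contains two standard facts, with their proofs.
The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:rate} is a supplement on
the decay rate for small $\eps$, and is not used for the main theorem.

\section{The model and main results}\label{sec:model}

\subsection{Basic notations}
Throughout, $d\ge5$. For $x\in\Z^d$ we denote by $\|x\|$ the Euclidean norm and by
$|x|\ge\|x\|$ the $\ell^1$-norm. Let $V_N:=[-N/2,N/2]^d\cap\Z^d$. All functions on $\Z^d$ to
which we apply operators are real and finitely supported. We put
$\langle f,g\rangle:=\sum_zf(z)g(z)$ and $\|f\|_2^2:=\langle f,f\rangle$. With $e$ ranging over
the $2d$ neighbors of the origin, let
\[
D_ef(z):=f(z+e)-f(z),\qquad \Delta f:=\frac1{2d}\sum_eD_ef .
\]
The operator $\Delta$ is symmetric and satisfies
\begin{equation}\label{eq:norm}
\|\Delta f\|_2\le2\|f\|_2 .
\end{equation}
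The matrix entries $\Delta^2(z,z')$ of the Bilaplacian vanish when $|z-z'|>2$.

\subsection{The membrane model and statement of the main result}

\begin{definition}
Let $W\subset\Z^d$ be finite and $\eps\ge0$. The \emph{membrane model on $W$ with pinning of
strength $\eps$} is the probability measure
\begin{equation}\label{eq:model}
P_W^\eps(\De\varphi):=\frac1{Z_W^\eps}\exp\Big(-\frac12\|\Delta\varphi\|_2^2\Big)
\prod_{z\in W}\big(\De\varphi_z+\eps\delta_0(\De\varphi_z)\big)
\prod_{z\notin W}\delta_0(\De\varphi_z),
\end{equation}
where $Z_W^\eps$ is the normalization. Its expectation is $E_W^\eps$. We omit the index $\eps$
when $\eps=0$, and write $E_N^\eps$ when $W=V_N$.
\end{definition}

A finitely supported harmonic function is zero, so the matrix $(\Delta^2(z,z'))_{z,z'\in W}$ is
positive definite. Hence $P_W$ is a centered Gaussian measure whose covariance $G_W$ is the
inverse of this matrix, extended by zero. In other words, for each $x\in\Z^d$ the function
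$G_W(x,\cdot)$ is the unique solution $f$ of
\begin{equation}\label{eq:bvp}
\Delta^2f=\one_{\{x\}}\ \text{ on }W,\qquad f=0\ \text{ outside }W .
\end{equation}

Our constants are expressed through
\begin{equation}\label{eq:constants}
\gamma:=\int_{[-\pi,\pi]^d}\frac1{\mu(k)^2}\frac{\De k}{(2\pi)^d},\qquad
\mu(k):=\frac1d\sum_{i=1}^d(1-\cos k_i),\qquad
K:=\frac{\sqrt{2\pi}\,\gamma^{5/2}}{\eps}.
\end{equation}
The integral is finite because $\mu(k)\ge2\|k\|^2/(\pi^2d)$ on $[-\pi,\pi]^d$ and $d\ge5$. The
case $W=V_N$ of the following statement is the main theorem of \citet{BCK17}.

\begin{theorem}[Decay of covariances]\label{thm:main}
Let $d\ge5$ and $\eps>0$. There are $C,\eta>0$, depending only on $d$ and $\eps$, such that for
all finite $W\subset\Z^d$ and all $x,y\in W$,
\[
\big|E_W^\eps[\varphi_x\varphi_y]\big|\le C\e^{-\eta\|x-y\|}.
\]
One can take $\eta=\frac18\log\big(1+\frac1{8K}\big)$ and
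$C=\max\big\{\gamma,\sqrt{\gamma(1+8K)/2}\big\}$.
\end{theorem}

This value of $\eta$ is of order $\eps$ as $\eps\downarrow0$. A little more computation
improves it.

\begin{proposition}[Weak pinning]\label{prop:rate}
Let $d\ge5$. There is $c=c(d)>0$ such that for all $0<\eps\le1$, all finite $W\subset\Z^d$ and
all $x,y\in W$,
\[
\big|E_W^\eps[\varphi_x\varphi_y]\big|\le13\gamma^{3/2}\exp\big(-c\,\eps^{1/4}\|x-y\|\big).
\]
\end{proposition}

The rate $\eps^{1/4}$ is due to \citet{Schweiger}, who proved this bound for small $\eps$ with a
prefactor of order $\eps^{-1/2}$.

\subsection{Proof outline}
Let $u$ be the Green's function with pole $x$ and zero boundary conditions on the pinned set,
and let $\E$ be the average over that set. At a pinned site $z$, the quantity $\Delta^2u(z)$ is,
up to sign, the force needed to hold $u$ at zero. It is proportional to the value that $u(z)$
would take if the pin were removed. The configurations with and without this pin have comparable
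probabilities, and so
\[
\E\big[u(z)^2\big]\le K\,\E\big[(\Delta^2u(z))^2\big],\qquad z\ne x .
\]
On the other hand, for every pinned set, the sum of $(\Delta^2u)^2$ outside a ball around $x$ is
at most $8$ times the sum of $u^2$ over the outer four layers of the ball. Together, these two
inequalities force the tail sums of $\E[u^2]$ to decrease geometrically.

\begin{remark}[Lower dimensions]
The proof of Theorem~\ref{thm:main} uses $d\ge5$ only through the uniform variance bound
\eqref{eq:variance} below. That bound fails for $d\le4$. In particular, we do not recover the
result of \citet{Schweiger} for $d=4$.
\end{remark}

\section{General results on the membrane model}\label{sec:general}

From now on we fix a finite set $W$ and $\eps>0$. For $A\subset W$ we write
$G^A:=G_{W\setminus A}$, with the conventions $G_\emptyset=0$ and $Z_\emptyset=1$. The facts in
this section are well known; compare \citet[Section~5]{Velenik} and \citet[Section~3]{BCK17}.

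\begin{lemma}\label{lem:variance}
For every finitely supported $f$, every $A\subset W$ and every $z\in\Z^d$,
\begin{gather}
f(z)^2\le\gamma\|\Delta f\|_2^2,\label{eq:sobolev}\\
\|\Delta G^A(z,\cdot)\|_2^2=G^A(z,z)\le\gamma.\label{eq:variance}
\end{gather}
\end{lemma}

\begin{proof}
The Fourier transform of $\Delta f$ is $-\mu\widehat f$. By Fourier inversion, the
Cauchy--Schwarz inequality and Parseval's identity,
\[
|f(z)|\le\int_{[-\pi,\pi]^d}\frac1{\mu}\,|\mu\widehat f|\,\frac{\De k}{(2\pi)^d}
\le\gamma^{1/2}\|\Delta f\|_2 .
\]
For $f=G^A(z,\cdot)$, equation \eqref{eq:bvp} gives
$\|\Delta f\|_2^2=\langle f,\Delta^2f\rangle=f(z)$. Then \eqref{eq:sobolev} reads
$f(z)^2\le\gamma f(z)$, so $f(z)\le\gamma$.
\end{proof}

\noindent\textbf{The pinned set.} Multiplying out the product over $W$ in \eqref{eq:model} gives
\[
P_W^\eps=\sum_{A\subset W}\zeta(A)P_{W\setminus A},\qquad
\zeta(A):=\eps^{|A|}\frac{Z_{W\setminus A}}{Z_W^\eps},
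\]
where $|A|$ is the cardinality of $A$. Thus $\zeta$ is a probability measure on the subsets of
$W$. If $\E$ denotes the average over $A$ with respect to $\zeta$, then
\begin{equation}\label{eq:mixture}
E_W^\eps[\varphi_x\varphi_y]=\E\big[G^A(x,y)\big].
\end{equation}
For $z\in W\setminus A$, the ratio $Z_{W\setminus(A\cup\{z\})}/Z_{W\setminus A}$ is the density
of $\varphi_z$ at $0$ under $P_{W\setminus A}$. Since $\varphi_z$ is a centered Gaussian with
variance $G^A(z,z)>0$, we obtain
\begin{equation}\label{eq:ratio}
\zeta(A)=\frac{\sqrt{2\pi G^A(z,z)}}{\eps}\,\zeta(A\cup\{z\}).
\end{equation}

\section{Proof of the main result}\label{sec:main}

Fix $x\in W$ and put $u_A:=G^A(x,\cdot)$. By \eqref{eq:bvp}, this function is characterized by
\begin{equation}\label{eq:u}
\Delta^2u_A=\one_{\{x\}}\ \text{ on }W\setminus A,\qquad
u_A=0\ \text{ outside }W\setminus A .
\end{equation}
This includes the case $x\in A$, in which $u_A=0$.

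\subsection{Pinning one more site}

\begin{lemma}\label{lem:site}
For every $z\ne x$,
\[
\E\big[u_A(z)^2\big]\le K\,\E\big[(\Delta^2u_A(z))^2\big].
\]
\end{lemma}

\begin{proof}
We may assume $z\in W$, as otherwise the left side is zero. Let $A\subset W\setminus\{z\}$, and
put $A':=A\cup\{z\}$ and $s:=G^A(z,z)\in(0,\gamma]$. The function
\[
f:=u_A-\frac{u_A(z)}{s}\,G^A(z,\cdot)
\]
vanishes at $z$ and outside $W\setminus A$. On $W\setminus A$ it satisfies
$\Delta^2f=\one_{\{x\}}-s^{-1}u_A(z)\one_{\{z\}}$. Restricting this equation to $W\setminus A'$
shows that $f=u_{A'}$, and evaluating it at $z$ then gives
\begin{equation}\label{eq:force}
u_A(z)=-s\,\Delta^2u_{A'}(z).
\end{equation}
By \eqref{eq:ratio} and \eqref{eq:force},
\[
\zeta(A)\,u_A(z)^2=\frac{\sqrt{2\pi}\,s^{5/2}}{\eps}\,\zeta(A')\big(\Delta^2u_{A'}(z)\big)^2
\le K\,\zeta(A')\big(\Delta^2u_{A'}(z)\big)^2 .
\]
Now sum over $A\subset W\setminus\{z\}$. The left side sums to $\E[u_A(z)^2]$, because
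$u_A(z)=0$ whenever $z\in A$. On the right side, each set $A'$ containing $z$ occurs exactly
once.
\end{proof}

\subsection{A Caccioppoli inequality}

\begin{lemma}\label{lem:cacc}
For every $A\subset W$ and every integer $n\ge0$,
\[
\sum_{z:\,|z-x|>n+4}\big(\Delta^2u_A(z)\big)^2\le8\sum_{z:\,n<|z-x|\le n+4}u_A(z)^2 .
\]
\end{lemma}

\begin{proof}
Let $S:=\{z:n<|z-x|\le n+4\}$. Write $u_A=f+h$, where $f$ is the restriction of $u_A$ to
$\{z:|z-x|>n+2\}$ and $h$ is its restriction to $\{z:|z-x|\le n+2\}$, both extended by zero. If
$f(z)\ne0$, then $z\in W\setminus A$ and $z\ne x$, so $\Delta^2u_A(z)=0$ by \eqref{eq:u}. Hence
$\langle f,\Delta^2u_A\rangle=0$, that is,
\[
\|\Delta f\|_2^2=-\langle f,\Delta^2h\rangle=-\sum_{z,z'}f(z)\,\Delta^2(z,z')\,h(z').
\]
A nonzero term has $|z'-x|\le n+2<|z-x|$ and $|z-z'|\le2$, which forces $z,z'\in S$. Therefore,
by \eqref{eq:norm},
\[
\|\Delta f\|_2^2=-\langle f\one_S,\Delta^2(h\one_S)\rangle
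\le4\|f\one_S\|_2\|h\one_S\|_2\le2\|u_A\one_S\|_2^2 .
\]
For $|z-x|>n+4$ we have $\Delta^2h(z)=0$, and so $\Delta^2u_A(z)=\Delta^2f(z)$. The left side of
the claim is thus at most $\|\Delta^2f\|_2^2\le4\|\Delta f\|_2^2\le8\|u_A\one_S\|_2^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For $n\ge0$ let
\[
a_n:=\sum_{z:\,|z-x|>n}\E\big[u_A(z)^2\big].
\]
Lemma~\ref{lem:site}, \eqref{eq:norm} and \eqref{eq:variance} give
$a_0\le K\,\E\|\Delta^2u_A\|_2^2\le4K\,\E\|\Delta u_A\|_2^2\le4K\gamma$.
Lemmas~\ref{lem:site} and~\ref{lem:cacc} give
\[
a_{n+4}\le8K\,(a_n-a_{n+4}),\qquad\text{that is,}\qquad
a_{n+4}\le\theta a_n\quad\text{with }\ \theta:=\frac{8K}{1+8K}=\e^{-8\eta}.
\]
Hence $a_{4j}\le4K\gamma\,\theta^j$ for all $j\ge0$. If $y\ne x$, choose $j$ with
$4j<|x-y|\le4j+4$. By \eqref{eq:mixture} and Jensen's inequality,
\[
\big|E_W^\eps[\varphi_x\varphi_y]\big|^2\le\E\big[u_A(y)^2\big]\le a_{4j}
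\le4K\gamma\,\theta^{|x-y|/4-1}\le\frac{\gamma(1+8K)}2\,\e^{-2\eta\|x-y\|}.
\]
If $y=x$, then $E_W^\eps[\varphi_x^2]\le\gamma$ by \eqref{eq:mixture} and \eqref{eq:variance}.
This proves the theorem.\qed

\section{The decay rate for weak pinning}\label{sec:rate}

To prove Proposition~\ref{prop:rate} we keep Lemma~\ref{lem:site} and replace the sharp cutoff
by an exponential weight. This is the method of \citet{CT} and \citet{Agmon}, which is also the
one used by \citet{DGM}.

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
The mean of $\mu$ is $1$, so $\gamma\ge1$ by Jensen's inequality, and $K\ge1$ since $\eps\le1$.
Choose a neighbor $e$ of the origin with $e\cdot(y-x)\ge\|x-y\|/\sqrt d$, and put
\[
t:=\frac{K^{-1/4}}{15}\le\frac1{15},\qquad w(z):=\e^{t\,e\cdot(z-x)},\qquad
\Delta_\pm f:=w^{\pm1}\Delta(w^{\mp1}f).
\]
A direct computation gives
\[
(\Delta_\pm-\Delta)f=\frac{\e^{\mp t}-1}{2d}D_ef+\frac{\e^{\pm t}-1}{2d}D_{-e}f
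+\frac{\cosh t-1}{d}f .
\]
Summation by parts gives $\sum_{e'}\|D_{e'}f\|_2^2=-4d\langle f,\Delta f\rangle$, so
$\|D_ef\|_2^2=\|D_{-e}f\|_2^2\le2d\|f\|_2\|\Delta f\|_2$. We use $|\e^{\pm t}-1|\le2t$ and
$\cosh t-1\le t^2$, and then the inequality of arithmetic and geometric means and $9/d\le2$, to
get
\begin{equation}\label{eq:perturb}
\|(\Delta_\pm-\Delta)f\|_2\le\frac{2t}d\sqrt{2d\|f\|_2\|\Delta f\|_2}+\frac{t^2}d\|f\|_2
\le\frac14\|\Delta f\|_2+2t^2\|f\|_2 .
\end{equation}
In particular $\|\Delta_+f\|_2\le3\|f\|_2$ by \eqref{eq:norm}.

For a function $F$ depending on $A$, write $\|F\|_\zeta:=(\E\|F\|_2^2)^{1/2}$. Let $v:=wu_A$,
$\alpha:=\|\Delta v\|_\zeta$ and $\beta:=\|v\|_\zeta$. Both numbers are finite because $W$ is
finite. We have $\Delta_+^2v=w\Delta^2u_A$ and $0\le v(x)=u_A(x)\le\gamma$. Multiplying the
inequality of Lemma~\ref{lem:site} by $w(z)^2$ and summing over $z\ne x$ yields
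\[
\beta\le\gamma+\sqrt K\,\|\Delta_+^2v\|_\zeta\le\gamma+3\sqrt K\,\|\Delta_+v\|_\zeta
\le\gamma+3\sqrt K\Big(\frac54\alpha+2t^2\beta\Big).
\]
As $t^2\sqrt K=1/225$, it follows that $\beta\le2\gamma+8\sqrt K\alpha$, and hence
$2t^2\beta\le\gamma+\alpha/12$. By \eqref{eq:perturb},
\[
\|(\Delta_\pm-\Delta)v\|_\zeta\le\rho:=\frac\alpha3+\gamma .
\]
On the other hand, \eqref{eq:u} gives
$\langle\Delta_-v,\Delta_+v\rangle=\langle w^2u_A,\Delta^2u_A\rangle=u_A(x)\le\gamma$. We
average this, write $\Delta_\pm v=\Delta v+(\Delta_\pm-\Delta)v$, and apply the Cauchy--Schwarz
inequality:
\[
\gamma^2\ge\gamma\ge\alpha^2-2\alpha\rho-\rho^2
=\frac29\alpha^2-\frac83\gamma\alpha-\gamma^2 .
\]
Therefore $\alpha\le(6+\sqrt{45})\gamma\le13\gamma$. Finally, \eqref{eq:mixture} and
\eqref{eq:sobolev} show that
\[
w(y)\,\big|E_W^\eps[\varphi_x\varphi_y]\big|\le\big(\E[v(y)^2]\big)^{1/2}
\le\gamma^{1/2}\alpha\le13\gamma^{3/2}.
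\]
Since $w(y)\ge\exp(t\|x-y\|/\sqrt d)$, the claim holds with
$c=(2\pi)^{-1/8}\gamma^{-5/8}/(15\sqrt d)$.
\end{proof}

\end{document}
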